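\documentclass{amsart}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{clm}{Claim}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\spine}{sp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\eff}{eff}
\newcommand{\NT}{\mathcal N}
\newcommand{\MK}{\mathcal M}
\newcommand{\Oh}{\mathcal O}
\newcommand{\name}[1]{\langle #1\rangle}
\newcommand{\algfont}[1]{\textnormal{\textsf{#1}}}

\begin{document}

\title{Equivalence of simple transducers in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Simple grammars, Pushdown transducers, Equivalence problem, Straight-line programs, Free groups}

\begin{abstract}
A simple transducer is a deterministic pushdown transducer with one state and no $\varepsilon$-moves, that is, a simple grammar with output. We show that equivalence of simple transducers is decidable in deterministic polynomial time, even when the outputs are taken from a free group. The best previous algorithm, by Bastien, Czyzowicz, Fraczak and Rytter, is polynomial in the length of the shortest accepted words, which can be exponential in the size of the input.

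Our algorithm describes each configuration by the run on its least accepted word. These descriptions are kept compressed and are rewritten, in the same way for both machines, until they depend only on the function computed. The same descriptions allow us to compare a simple grammar with an arbitrary deterministic pushdown automaton in time $n^{\Oh(k)}$, where $n$ is the size of the input and $k$ is the number of states of the automaton.
\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{Pushdown machines without states}
The most basic top-down parser keeps a stack of nonterminals and lets the next input letter choose a rule for the topmost one. The grammars that can be parsed in this way are called \emph{simple}. When the rules also write output, the parser becomes a translator, and one would like to check that two such translators compute the same function.

Two things make this difficult. First, the machines may bracket the same input differently, so that one step of one machine changes its stack by a piece that corresponds to exponentially many symbols of the other. Second, they may write the same output at different times. For instance, with output letter $z$, the rules $X\to a\,z\,X\mid b$ and $Y\to a\,Y\,z\mid b$ both define the function $a^ib\mapsto z^i$, and the delay between them is unbounded. Each difficulty alone is known to be tractable. In this paper we handle the two together.

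\subsubsection*{Problem statement}
Let $F$ be a free group. A \emph{simple transducer} has a finite set $\NT$ of nonterminals and an input alphabet $\Sigma$. Each $X\in\NT$ has a set $\Sigma(X)\subseteq\Sigma$ and, for each $a\in\Sigma(X)$, exactly one rule
\[
X\to a\,\gamma(X,a),
\]
where $\gamma(X,a)$ is a sequence of nonterminals and elements of $F$. A \emph{configuration} is any such sequence, with adjacent elements of $F$ multiplied together. It is \emph{final} if it has no nonterminal. Otherwise it has the form $c=hXt$ with $h\in F$, and reading $a\in\Sigma(X)$ leads to $c\cdot a=h\,\gamma(X,a)\,t$. The language $L(c)$ consists of the words $w$ for which $c\cdot w$ is final, and $f_c\colon L(c)\to F$ is the function $w\mapsto c\cdot w$.

Given two nonterminals $S$ and $T$, we are to decide whether $f_S=f_T$, which includes the equality of the domains. Two different transducers are compared by taking their disjoint union. Outputs from a free monoid are a special case, and a \emph{simple grammar} is a simple transducer without outputs.

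\subsubsection*{Previous and related results}
Korenjak and Hopcroft~\cite{KH} proved that equivalence of simple grammars is decidable. Caucal~\cite{Caucal} gave an algorithm that is polynomial in the size $n$ of the grammar and in its \emph{valuation} $v$, the largest length of a shortest word generated by a nonterminal. The valuation can be exponential in $n$. Hirshfeld, Jerrum and Moller~\cite{HJM} removed the dependence on $v$, and their bound was improved in~\cite{BCFRprime,CL}.

For simple transducers with outputs in a free monoid, Bastien, Czyzowicz, Fraczak and Rytter~\cite{BCFR} gave an algorithm polynomial in $n+v$. To our knowledge, whether the dependence on $v$ can be removed here as well has remained open. Polynomial algorithms are known when both translations follow the \emph{same} parse tree. This is the case for morphisms on a context-free language~\cite{Plandowski} and for linear tree-to-word transducers~\cite{BP}, including those with outputs in a free group~\cite{LLS}.

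Harrison, Havel and Yehudai~\cite{HHY} showed how to decide whether a simple grammar is equivalent to an arbitrary deterministic pushdown automaton (DPDA). We know of no polynomial bound for this problem for any fixed number $k\ge2$ of states. Equivalence of two DPDAs, and of two deterministic pushdown transducers, is decidable by the work of S\'enizergues~\cite{Sen,SenT}, and Stirling~\cite{Stirling} gave a primitive recursive bound for automata.

\subsubsection*{Our results and techniques}
Our main result removes the valuation from the running time.

\begin{theorem}\label{thm:main}
Equivalence of simple transducers with outputs in a free group is decidable in deterministic polynomial time.
\end{theorem}

The second result allows one of the machines to have states, at the price of dropping the outputs.

\begin{theorem}\label{thm:dpda}
Given a simple grammar and a DPDA with $k$ states that accepts by empty stack, of total size $n$, one can decide in deterministic time $n^{\Oh(k)}$ whether they define the same language.
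\end{theorem}

The bound in Theorem~\ref{thm:dpda} is polynomial for every fixed $k$ and singly exponential in general. We do not obtain polynomial time for unbounded $k$.

We record the run of a configuration on its least accepted word as a string, called its \emph{spine}. Spines are exponentially long, but they have small straight-line programs. Reading a letter multiplies the spine on the left by a group element that depends only on the topmost nonterminal and on the output written so far. We then look for a renaming of the letters of spines under which equivalent configurations get equal strings.

Without outputs the renaming is a partition of the nonterminals. With outputs we must also know which delays are allowed between two nonterminals of one class. These delays form a coset of a centraliser in $F$. We never compute this coset. Instead we insert into the spines large powers of certain words, called \emph{markers}, which expose a forbidden delay wherever it occurs.

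\paragraph{Similar techniques}
The use of compressed words for simple grammars goes back to~\cite{HJM}, and computing the equivalence by successive refinement follows Czerwi\'nski and Lasota~\cite{CL}. Our Lemma~\ref{lem:powers} is a quantitative special case of the big powers argument of Baumslag~\cite{Baumslag}. The elimination of a variable in Claim~\ref{clm:elim} is a standard step in proofs of the decidability of DPDA equivalence~\cite{Sen,Stirling}.

\subsubsection*{Computational model}
All bounds are stated up to a polynomial, so any standard deterministic model will do. A \emph{straight-line program} (SLP) is a context-free grammar in which every nonterminal derives exactly one word. We use the following known results.

\begin{fact}\label{fact:slp}
Equality of two words given by SLPs is decidable in polynomial time~\cite{Plandowski,Jez}. An SLP that may also extract factors, at positions given in binary, can be turned into an ordinary SLP in polynomial time~\cite{Hagenah}. Hence longest common prefixes and suffixes are computable in polynomial time.
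\end{fact}

\begin{fact}[\cite{HLS}]\label{fact:free}
Fix a free group of finite rank. Given an SLP over its generators and their inverses, an SLP for the reduced word is computable in polynomial time. Given two lists $(g_i)$ and $(g'_i)$ of elements represented by SLPs, one can decide in polynomial time whether some $d$ satisfies $g_i=dg'_id^{-1}$ for all $i$.
\end{fact}

The substitution $x_i\mapsto x^iyx^{-i}$ embeds every free group of finite rank in the one of rank two, so we assume that $F$ has rank two. We write $|g|$ for the reduced length of $g\in F$.

\subsubsection*{Organisation of the paper}
Section~\ref{sec:toy} introduces spines and, as a toy example, treats grammars without output. Section~\ref{sec:trans} adds the markers and proves Theorem~\ref{thm:main}. Section~\ref{sec:dpda} proves Theorem~\ref{thm:dpda}. It depends only on Section~\ref{sec:toy}.

\section{Toy example: grammars without output}\label{sec:toy}

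\subsection{Spines}
We define spines in the presence of outputs, as they will be needed in that form later. First we delete the nonterminals with empty language and the rules that use them. If $S$ or $T$ is deleted, the answer is immediate. Now every language $L(c)$ is a \emph{code}, by which we mean a nonempty prefix-free set of words.

Fix an order on $\Sigma$, and compare words first by length and then lexicographically. Let $a_X$ be the first letter of the least word of $L(X)$. It is computable in polynomial time from the lengths of the shortest words. The least word of a product of codes is the product of their least words. So the least word of $L(hXt)$ also begins with $a_X$. For $c=hXt$ we write $c^+=c\cdot a_X$.

Let $G$ be the free product of $F$ and the free group on $\NT$. Configurations are elements of $G$. Let $\spine\colon G\to G$ be the homomorphism that is the identity on $F$ and satisfies
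\[
\spine(X)=X\,\spine(\gamma(X,a_X)).
\]
This recursion is well founded, since the nonterminals of $\gamma(X,a_X)$ have shorter least words than $X$. We call $\spine(c)$ the \emph{spine} of $c$. It contains one nonterminal for each letter of the least word of $L(c)$, and no inverse of a nonterminal. For $a\in\Sigma(X)$ put
\[
\delta(X,a)=\spine(\gamma(X,a))\,\spine(\gamma(X,a_X))^{-1}.
\]
For $c=hXt$ the definitions give
\begin{equation}\label{eq:step}
\spine(c)=hXh^{-1}\cdot\spine(c^+),\qquad
\spine(c\cdot a)=h\,\delta(X,a)\,h^{-1}\cdot\spine(c^+).
\end{equation}
The elements $\spine(X)$ and $\delta(X,a)$ are spelled by one SLP of polynomial size, which we read off the rules. Let $B\ge1$ be a bound on the lengths of these words with $\log B$ polynomial in $n$.

\subsection{Naming the configurations}
For the rest of this section there are no outputs. For an equivalence $\sim$ on $\NT$, let $\pi$ be the homomorphism from $G$ to the free group on the classes of $\sim$ that sends each nonterminal to its class and $F$ to $1$. The \emph{name} of $c$ is the word $\name c=\pi(\spine(c))$.

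\begin{algorithm}[H]
\caption{\algfont{Names}}
\begin{algorithmic}[1]
\State let $X\sim Y$ if and only if $\Sigma(X)=\Sigma(Y)$
\Repeat
\State keep $X\sim Y$ only if $\pi(\delta(X,a))=\pi(\delta(Y,a))$ for all $a\in\Sigma(X)$
\Until{$\sim$ does not change}
\end{algorithmic}
\end{algorithm}

There are at most $|\NT|$ iterations. Each $\pi(\delta(X,a))$ is a positive word times the inverse of a positive word, and it is reduced by removing the longest common suffix of the two. So the algorithm runs in polynomial time, by Fact~\ref{fact:slp}.

\begin{lemma}\label{lem:names}
When \algfont{Names} stops, the following hold for all configurations $c,\bar c$.
\begin{enumerate}
\item[(a)] $L(c)=L(\bar c)$ if and only if $\name c=\name{\bar c}$.
\item[(b)] If $L(c)=CZ$ and $L(\bar c)=C\bar Z$ for codes $C\ne\{\varepsilon\}$, $Z$ and $\bar Z$, then $\name c$ and $\name{\bar c}$ have the same first letter.
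\end{enumerate}
\end{lemma}

\begin{proof}
We show that (b) holds throughout the algorithm. It holds initially, since both configurations can read exactly the first letters of the words of $C$. Suppose that it holds before an iteration.

If $L(c)=L(\bar c)\ne\{\varepsilon\}$, then (b) with $C=L(c)$ shows that the names have the same first letter, and $L(c^+)=L(\bar c^+)$. By induction on the length of the least word, equal languages have equal names. We may therefore write $\name Z$ when $Z$ is the language of a configuration.

Now let $L(c)=CZ$ and $L(\bar c)=C\bar Z$, where $C$ may be $\{\varepsilon\}$. Reading the least word of $C$ from both configurations and applying (b) at each step, we get $\name c=V\name Z$ and $\name{\bar c}=V\name{\bar Z}$ with the same word $V$.

Let $C\neq\{\varepsilon\}$, and let $X$ and $Y$ be the leading nonterminals of $c$ and $\bar c$. The letters $a_X$ and $a_Y$ are both the first letter of the least word of $C$. Apply the previous paragraph to $(c\cdot a,\bar c\cdot a)$ and to $(c^+,\bar c^+)$, obtaining words $V_a$ and $V_+$. By~\eqref{eq:step},
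\[
\pi(\delta(X,a))=\name{c\cdot a}\name{c^+}^{-1}=V_aV_+^{-1}=\pi(\delta(Y,a)).
\]
So the iteration does not separate $X$ from $Y$. This proves (b) and one direction of (a).

For the other direction, let $\name c=\name{\bar c}$ at the end. Either both configurations are final, or their leading nonterminals are equivalent. In the second case they can read the same letters $a$, and $\name{c\cdot a}=\name{\bar c\cdot a}$ by~\eqref{eq:step} and the stopping condition. Hence they accept the same words.
\end{proof}

Part (a) gives a polynomial equivalence test for simple grammars, which is the known result of~\cite{HJM}. Part (b) is used in Section~\ref{sec:dpda}.

\section{Transducers}\label{sec:trans}

With outputs, it is not enough to know that the leading nonterminals of $hXt$ and $\bar hYt'$ are equivalent. The \emph{delay} $h^{-1}\bar h$ matters as well, and it has to be checked at each of the exponentially many positions of a spine. We begin with two facts about free groups that make this possible.

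\subsection{Large powers and short conjugators}
Every $g\ne1$ in $F$ has a reduced form $pup^{-1}$ with $u$ cyclically reduced. Its \emph{cyclic length} $|u|=|g^2|-|g|$ is invariant under conjugation and inversion. We use the following standard properties; see~\cite{LS,Serre}. The element $g$ is not conjugate to $g^{-1}$, and its centraliser is the maximal cyclic subgroup containing it. It acts on the Cayley tree by translating a line, its \emph{axis}, by the cyclic length. It moves a vertex by the cyclic length plus twice the distance of that vertex from the axis.

\begin{lemma}\label{lem:powers}
Let $R\subseteq F$ be a set of pairwise conjugate elements of cyclic length $\tau>0$ and of length at most $\lambda$. If $M\tau\ge2\lambda$, then the elements $g^M$, for $g\in R$, are distinct and form a free basis of the subgroup they generate.
\end{lemma}

\begin{proof}
Let $g\in R\cup R^{-1}$ have the reduced form $pup^{-1}$. Then $g^M=pu^Mp^{-1}$ is reduced and has length at least $2\lambda$. We claim that its prefix of length $\lambda$ determines $g$. Since $|p|+\tau\le\lambda\le M\tau$, continuing this prefix with period $\tau$ gives the infinite word $pu^\omega$. If $p$ is nonempty, then $p$ and $u$ end with different letters. So $p$ is the shortest prefix after which $pu^\omega$ has period $\tau$, and $u$ consists of the next $\tau$ letters.

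It follows that for $g,g'\in R\cup R^{-1}$ with $g'\ne g^{-1}$, fewer than $\lambda$ letters of each factor cancel in $g^Mg'^M$. Hence, in a nonempty product of such powers with no two adjacent factors mutually inverse, some letter of every factor survives. As $R\cap R^{-1}=\emptyset$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:short}
Let $(g_i)$ and $(g'_i)$ be lists of elements of length at most $\ell$, where $\ell\ge1$.
\begin{enumerate}
\item[(a)] The centraliser of $(g_i)$ is $F$, a maximal cyclic subgroup, or trivial. It is generated by elements of length at most $\ell$.
\item[(b)] If some $d$ satisfies $g_i=dg'_id^{-1}$ for all $i$, then some such $d$ has $|d|\le3\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The three cases of (a) occur, respectively, when all $g_i$ are trivial, when they commute and are not all trivial, and when two of them do not commute. In the second case the centraliser is generated by a root of some $g_i\neq 1$, and a root is not longer than $g_i$.

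For (b), take a shortest $d$ and suppose that $|d|>3\ell$. Then some $g_i$ is nontrivial. Every $g_i\ne1$ moves the vertices $1$ and $d$ by at most $\ell$, so both are within $\ell/2$ of its axis. Thus all these axes contain a common segment of length more than $2\ell$ of the path from $1$ to $d$.

Take two nontrivial $g_i,g_j$ and invert them if necessary, so that both translate this segment in the same direction. Then $g_ig_j$ and $g_jg_i$ send its first vertex to the same vertex, so they are equal. Hence all $g_i$ commute, and both $g_id$ and $g_i^{-1}d$ are conjugators as well. For $g_i\ne1$ one of them is shorter than $d$, a contradiction.
\end{proof}

\subsection{The algorithm}

\begin{definition}
A \emph{marker} is a map $m\colon\NT\to F$, not identically $1$, whose nontrivial values are pairwise conjugate. Their common cyclic length is denoted by $\tau_m$.
\end{definition}

The algorithm keeps an equivalence $\sim$ on $\NT$, a set $\MK$ of markers, and a number $\ell\ge B$ that bounds the lengths of all values of the markers. These data define the sets of \emph{allowed delays}. For $X\not\sim Y$ we put $D(X,Y)=\emptyset$, and for $X\sim Y$ we put
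\[
D(X,Y)=\{d\in F : m(X)=d\,m(Y)\,d^{-1}\text{ for all }m\in\MK\}.
\]
They also define a set $\Phi$ of homomorphisms on $G$, called \emph{tests}:
\begin{itemize}
\item $\pi$, as in Section~\ref{sec:toy};
\item $o\colon G\to F$, which is the identity on $F$ and sends every nonterminal to $1$;
\item for each $m\in\MK$, the map $o_m\colon G\to F$, which is the identity on $F$ and sends $X$ to $m(X)^{M_m}$, where $M_m=\lceil18\ell/\tau_m\rceil$.
\end{itemize}
Finally, the delays that survive one step are
\[
D'(X,Y)=\{d\in D(X,Y) : \varphi(\delta(X,a))=\varphi(d\,\delta(Y,a)\,d^{-1})\text{ for all }a\in\Sigma(X),\ \varphi\in\Phi\}.
\]
Both families are closed under products and inverses. For example, $D'(X,Y)D'(Y,Z)\subseteq D'(X,Z)$ and $D'(X,Y)^{-1}=D'(Y,X)$. In particular, the condition $D'(X,Y)\ne\emptyset$ defines an equivalence on $\NT$. The set $D(X,X)$ is the centraliser of the values of the markers at $X$.

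\begin{algorithm}[H]
\caption{\algfont{Compare}$(S,T)$}
\begin{algorithmic}[1]
\State let $X\sim Y$ if and only if $\Sigma(X)=\Sigma(Y)$; \ $\MK\gets\emptyset$; \ $\ell\gets B$
\Loop
\If{$D'(X,Y)=\emptyset$ for some $X\sim Y$}
\State replace $\sim$ by $\{(X,Y):D'(X,Y)\ne\emptyset\}$\label{line:split}
\ElsIf{$D(X,X)$ does not centralise $\varphi(\delta(X,a))$ for some $X$, $a$ and $\varphi\in\Phi\setminus\{\pi\}$}
\State add to $\MK$ the map $m$ with $m(Y)=\varphi(\delta(Y,a))$ for $Y\sim X$ and $m(Y)=1$ otherwise\label{line:mark}
\State $\ell\gets20B\ell$
\Else
\State \Return whether $\varphi(\spine(S))=\varphi(\spine(T))$ for all $\varphi\in\Phi$
\EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

Line~\ref{line:mark} is reached only when $D'$ is nonempty on all equivalent pairs. So the values of the new map on the class of $X$ are conjugate, and it is a marker. The bound $\ell$ stays valid: for each old marker $m$ we have $|m(Y)^{M_m}|\le M_m\tau_m+\ell\le20\ell$, and $\delta(Y,a)$ is spelled with at most $B$ letters.

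\subsection{Correctness}
We first show that the algorithm never rejects equivalent nonterminals.

\begin{lemma}\label{lem:complete}
At the start of every iteration the following hold.
\begin{enumerate}
\item[(I1)] If $X\sim Y$, then $\Sigma(X)=\Sigma(Y)$ and $D(X,Y)\ne\emptyset$.
\item[(I2)] If $f_c=f_{\bar c}$, where $c=hXt$ and $\bar c=\bar hY\bar t$, then $h^{-1}\bar h\in D(X,Y)$.
\item[(I3)] If $f_c=f_{\bar c}$, then $\varphi(\spine(c))=\varphi(\spine(\bar c))$ for all $\varphi\in\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We derive (I3) from (I2) by induction on the length of the least word. If the configurations are final, they are equal. Otherwise (I2) gives $\varphi(hXh^{-1})=\varphi(\bar hY\bar h^{-1})$ for every test $\varphi$. The domains are equal, so $a_X=a_Y$ and $f_{c^+}=f_{\bar c^+}$. The first identity of~\eqref{eq:step} completes the induction.

Initially $D(X,Y)=F$ for $X\sim Y$, so (I1) and (I2) hold. Suppose that they hold before an iteration, and let $c,\bar c$ be as in (I2). Applying (I3) to $(c\cdot a,\bar c\cdot a)$ and to $(c^+,\bar c^+)$, and using the second identity of~\eqref{eq:step}, we obtain
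\[
\varphi(h\,\delta(X,a)\,h^{-1})=\varphi(\bar h\,\delta(Y,a)\,\bar h^{-1}).
\]
Thus $h^{-1}\bar h\in D'(X,Y)$. After line~\ref{line:split} or line~\ref{line:mark}, each new set $D(X,Y)$ contains the old set $D'(X,Y)$, and the latter is nonempty for all pairs that are still equivalent. So (I1) and (I2) are preserved.
\end{proof}

The converse needs more care. The tests use fixed exponents, so they are reliable only on short words, whereas a run can reach arbitrarily long configurations and delays. We therefore pass to idealised tests, in which a marker is a free generator.

\begin{lemma}\label{lem:sound}
If \algfont{Compare} accepts, then $f_S=f_T$.
\end{lemma}

\begin{proof}
Consider the data in the last iteration. We have $D'(X,X)=D(X,X)$ for all $X$. For $X\sim Y$ there is some $d\in D'(X,Y)$, and then $D(X,Y)=D(X,X)\,d\subseteq D'(X,Y)$. Hence $D'=D$.

For a marker $m$, let $K_m$ be the free group with one generator $[g]$ for each $g$ in the conjugacy class of the nontrivial values of $m$. Put $[1]=1$. The group $F$ acts on $K_m$ by $h[g]h^{-1}=[hgh^{-1}]$. Let
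\[
\theta_m\colon G\to K_m\rtimes F
\]
be the identity on $F$ and send $X$ to $[m(X)]$. For a word $W$ we have $\theta_m(W)=\kappa(W)\,o(W)$, where $\kappa(W)\in K_m$ is the product of the factors $[h\,m(X)\,h^{-1}]^{\pm1}$ over the occurrences of $X^{\pm1}$ in $W$. Here $h$ is the image under $o$ of the prefix before the occurrence. Substituting $g^{M_m}$ for each $[g]$ turns $\theta_m(W)$ into $o_m(W)$.

\begin{clm}\label{clm:faithful}
Let $U,U'$ be words with at most $B$ letters and let $|d|\le3\ell$. If $o$ and $o_m$ both agree on $U$ and $dU'd^{-1}$, then so does $\theta_m$.
\end{clm}

\begin{proof}
The conjugators $h$ in $\kappa(U)$ and $\kappa(dU'd^{-1})$ have length at most $3\ell+B\le4\ell$. So only generators $[g]$ with $|g|\le9\ell$ occur. By assumption the two elements of $K_m$ become equal after the substitution $[g]\mapsto g^{M_m}$. By Lemma~\ref{lem:powers} with $\lambda=9\ell$, this substitution is injective on the subgroup generated by these $[g]$.
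\end{proof}

\begin{clm}\label{clm:alldelays}
For all $d\in D(X,Y)$ and $a\in\Sigma(X)$ we have $\theta_m(\delta(X,a))=\theta_m(d\,\delta(Y,a)\,d^{-1})$.
\end{clm}

\begin{proof}
For $|d|\le3\ell$ this follows from $D'=D$ and Claim~\ref{clm:faithful}. By Lemma~\ref{lem:short}, every $d\in D(X,Y)$ is a product $d_0d_1\cdots d_r$ with $d_0\in D(X,Y)$, $d_1,\dots,d_r\in D(Y,Y)$, and all factors of length at most $3\ell$. Since $\theta_m$ is a homomorphism, we can apply the identity to one factor at a time.
\end{proof}

Let $\Psi$ consist of $\pi$, $o$ and all the $\theta_m$. Call two configurations \emph{matched} if their spines have the same image under every $\psi\in\Psi$. Since the algorithm accepts, $S$ and $T$ are matched by Claim~\ref{clm:faithful}.

Let $c$ and $\bar c$ be matched. By the test $\pi$, either both are final or neither is. If both are final, then $c=\bar c$ by the test $o$. Otherwise $c=hXt$ and $\bar c=\bar hY\bar t$ with $X\sim Y$, and so they can read the same letters.

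Consider a marker $m$. By (I1), $m(X)$ and $m(Y)$ are both trivial or both nontrivial. In the second case $\kappa(\spine(c))$ and $\kappa(\spine(\bar c))$ are equal positive words in the generators of $K_m$. Their first letters are $[h\,m(X)\,h^{-1}]$ and $[\bar h\,m(Y)\,\bar h^{-1}]$. In both cases, therefore, $h\,m(X)\,h^{-1}=\bar h\,m(Y)\,\bar h^{-1}$. It follows that $h^{-1}\bar h\in D(X,Y)$.

Using $D'=D$ for $\pi$ and $o$, and Claim~\ref{clm:alldelays} for the $\theta_m$, we get for every $\psi\in\Psi$
\[
\psi(hXh^{-1})=\psi(\bar hY\bar h^{-1}),\qquad
\psi(h\,\delta(X,a)\,h^{-1})=\psi(\bar h\,\delta(Y,a)\,\bar h^{-1}).
\]
By~\eqref{eq:step}, $c\cdot a$ and $\bar c\cdot a$ are matched. By induction on the input word, matched configurations compute the same function.
\end{proof}

\subsection{Running time}

\begin{lemma}\label{lem:time}
\algfont{Compare} runs in polynomial time.
\end{lemma}

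\begin{proof}
Line~\ref{line:split} increases the number of classes and leaves every $D(X,X)$ unchanged. Line~\ref{line:mark} makes some $D(X,X)$ strictly smaller and enlarges none. By Lemma~\ref{lem:short}(a), each $D(X,X)$ can shrink at most twice. So there are at most $3|\NT|$ iterations and at most $2|\NT|$ markers. Consequently $\ell\le B(20B)^{2|\NT|}$, and the numbers $M_m$ have polynomially many bits.

We keep one SLP for the values of all markers and their inverses. The number $\tau_m$ is computed as $|g^2|-|g|$ for a nontrivial value $g$, using Fact~\ref{fact:free}. Each power $m(X)^{M_m}$ needs $\Oh(\log M_m)$ new rules. Each test needs one copy of the SLP for the words $\delta(X,a)$, with the nonterminals of the transducer replaced by their images. Earlier markers are referred to and are never copied. So an iteration adds polynomially many rules.

To decide whether $D'(X,Y)\ne\emptyset$, we compare the images under $\pi$ as in Section~\ref{sec:toy}, and we solve one instance of simultaneous conjugacy. Its two lists consist of the values of the markers and of the elements $\varphi(\delta(\cdot,a))$ for $\varphi\ne\pi$, taken at $X$ and at $Y$.

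It remains to test whether $D(X,X)$ centralises a given element $g$. If all markers are trivial at $X$, we test whether $g=1$. If their values at $X$ commute and one of them is nontrivial, we test whether $g$ commutes with that one. Otherwise $D(X,X)$ is trivial. All these tests, and the final comparison, take polynomial time by Facts~\ref{fact:slp} and~\ref{fact:free}.
\end{proof}

Theorem~\ref{thm:main} follows from (I3) of Lemma~\ref{lem:complete} together with Lemmas~\ref{lem:sound} and~\ref{lem:time}.

\section{Comparing with a pushdown automaton}\label{sec:dpda}

We now prove Theorem~\ref{thm:dpda}. The case in which one of the two languages is empty is settled by an emptiness test, so assume that neither is. We run the DPDA against the names from Section~\ref{sec:toy}. The main point is that, if the two machines are equivalent, a stack symbol of the DPDA can meet the names in only $n^{\Oh(k)}$ different ways.

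\subsection{Computing with names}
Run \algfont{Names} on the simple grammar, and let $\Gamma$ be the final set of classes. From now on a \emph{name} is a word $\name c\in\Gamma^*$ for some configuration $c$. By Lemma~\ref{lem:names}, the language $L(s)$ and the successors $s\cdot a$ of a name $s$ are well defined. The shortest word of $L(s)$ has length $|s|$, and every suffix of a name is a name. Let $s_0$ be the name of the start symbol.

For $g\in\Gamma$ and $X\in g$, the reduced form of $\pi(\delta(X,a))$ is $p\,r^{-1}$, where the words $p,r\in\Gamma^*$ depend only on $g$ and $a$. By~\eqref{eq:step}, and because names contain no inverse letters, every name beginning with $g$ has the form $grt$, and
\begin{equation}\label{eq:rewrite}
(grt)\cdot a=pt.
\end{equation}

\begin{lemma}\label{lem:cut}
Let $\mathcal T$ be a nonempty set of names whose longest common prefix is empty. Suppose that $vt$ is a name for every $t\in\mathcal T$. Then there is a code $C$ with $L(vt)=C\,L(t)$ for all $t\in\mathcal T$. If $v\ne\varepsilon$, then $C\ne\{\varepsilon\}$.
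\end{lemma}

\begin{proof}
Suppose that $v$ begins with $g$. In~\eqref{eq:rewrite} the word $gr$ is a prefix of every $vt$, and hence it is a prefix of $v$. So reading a letter replaces $v$ by a word that does not depend on $t$, and the assumptions of the lemma hold for the new word. Let $C$ be the set of inputs after which this word is empty for the first time. Every accepted word leads to the empty name, so it has a prefix in $C$.
\end{proof}

Suppose that the word $w$ can be read from $s$. Its \emph{effect} $\eff(s,w)$ is a pair of words over $\Gamma$, defined as follows. The effect of $\varepsilon$ is $(\varepsilon,\varepsilon)$. The effect of a letter is the pair $(gr,p)$ from~\eqref{eq:rewrite}. If two consecutive parts of $w$ have effects $(u_1,u_1')$ and $(u_2,u_2')$, then one of $u_1'$ and $u_2$ is a prefix of the other, and the combined effect is
\[
(u_1,\,u_2'x)\ \text{ if }u_1'=u_2x,\qquad\qquad (u_1x,\,u_2')\ \text{ if }u_2=u_1'x.
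\]
This is the usual composition of prefix replacements, and it is associative. By induction, if $\eff(s,w)=(u,u')$, then $u$ is a prefix of $s$, and for every name $ut$ we have
\begin{equation}\label{eq:effect}
(ut)\cdot w=u't\qquad\text{and}\qquad\eff(ut,w)=(u,u').
\end{equation}
Moreover, the effect is determined by $w$ and by the first letters of the names $s\cdot v$, where $v$ ranges over the proper prefixes of $w$.

\subsection{The automaton}
A \emph{mode} $A=(p,Y)$ consists of a state and a stack symbol. We normalise the DPDA in two standard ways, without adding states.

First, we shortcut sequences of $\varepsilon$-moves and delete those that loop. After this, each mode either pops its symbol by an $\varepsilon$-move or has only moves that read a letter. We call these modes \emph{popping} and \emph{reading}, respectively.

Second, we annotate each stack symbol with the set of states from which the stack below it can be emptied, and we delete the moves after which acceptance is impossible. Now every reachable configuration accepts some word. The size of the automaton is $2^kn^{\Oh(1)}$. Let $A_0$ be the initial mode.

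Let $L(A,q)$ be the set of words on which the automaton, started in mode $A$, pops the symbol of $A$ and ends in state $q$. We call $q$ an \emph{exit} of $A$ if $L(A,q)\ne\emptyset$. The sets $L(A,q)$ for different exits are disjoint, and their union $L(A)$ is prefix-free.

For each exit we fix a shortest word $w_{A,q}\in L(A,q)$. For a popping mode it is empty. For a reading mode we choose it of the form
\begin{equation}\label{eq:shortest}
w_{A,q}=a\,w_{A_1,q_1}\cdots w_{A_r,q_r},
\end{equation}
where the move on $a$ pushes $r$ symbols, which are then popped from the modes $A_1,\dots,A_r$ through the exits $q_1,\dots,q_r$.

\subsection{Counting the instances}
An \emph{instance} is a pair $(A,s)$ such that some input word leads the DPDA to a configuration with mode $A$ and leads $s_0$ to $s$. In this subsection we assume that the two machines are equivalent. Then every instance satisfies
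\[
L(s)=\bigcup_q L(A,q)\,Z_q,\qquad\text{where } Z_q=L(s\cdot w_{A,q}).
\]
The \emph{labelling} of the instance assigns to each proper prefix $v$ of a word of $L(A)$ the first letter of $s\cdot v$.

\begin{lemma}\label{lem:count}
If the machines are equivalent, then the instances of one mode have at most $|\Gamma|^{k-1}$ different labellings.
\end{lemma}

\begin{proof}
A \emph{template} in the variables $z_1,\dots,z_m$ is a code in which each word is coloured by a variable. We write it as $H=\bigcup_iH_iz_i$. Substituting codes $z=(z_1,\dots,z_m)$ gives a code $H(z)$, and substituting templates gives a template. The variable $z_i$ itself is the template $\{\varepsilon\}z_i$.

\begin{clm}\label{clm:elim}
Let $H\ne H'$ be templates. If $H(z)=H'(z)$ has a solution in codes, then there are an index $i$ and a template $J$ in the other variables such that every solution satisfies $z_i=J(z)$.
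\end{clm}

\begin{proof}
Take a word that belongs to one of the templates and does not belong to the other with the same colour. Take left quotients of both templates along this word, and stop when one quotient is a variable or the next letter is missing from one of them.

If neither quotient is a variable, then their sets of first letters differ and there is no solution. Otherwise we obtain an equation $z_i=J_1z_i\cup J_2$, where $J_2$ does not use $z_i$ and the right-hand side is not the variable $z_i$. Then $\varepsilon\notin J_1$, and so every solution has $z_i=J_1^*J_2(z)$. Since $z_i$ is nonempty, so is $J_2$, and $J=J_1^*J_2$ is a template.
\end{proof}

Say that a family of instances of $A$ \emph{has $m$ parameters} if there are templates $H_q$ in $m$ variables, one for each exit, such that every instance of the family satisfies $Z_q=H_q(z)$ for all $q$ and some tuple $z$ of codes. The family of all instances has $k$ parameters. A nonempty family cannot have $0$ parameters. We show by induction on $m$ that a family with $m$ parameters has at most $|\Gamma|^{m-1}$ labellings.

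If all its labellings agree, there is nothing to prove. Otherwise fix a word $v$ on which two of them differ. The template $H=\bigcup_q(v^{-1}L(A,q))H_q$ does not contain $\varepsilon$, and $L(s\cdot v)=H(z)$ throughout the family. Split the family according to the first letter of $s\cdot v$. It suffices to show that each nonempty part has $m-1$ parameters.

Fix a part, and apply Lemma~\ref{lem:cut} to the longest common prefix of its names $s\cdot v$. This gives one code $C\ne\{\varepsilon\}$ such that each instance of the part satisfies $H(z)=Cy$ for some code $y$. Take any $u\in C$. There are two cases.

\emph{The word $u$ is a prefix of a word of $H$.} Let $H'=u^{-1}H$. Then $y=H'(z)$, so $H(z)=C\,H'(z)$ on the part. If $H$ and $CH'$ were the same template, then $C$ would be a left factor of $L(s\cdot v)$ for the whole family. By Lemma~\ref{lem:names}(b), this contradicts the choice of $v$. So Claim~\ref{clm:elim} eliminates a variable.

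\emph{A proper prefix $u_1$ of $u$ is a word of $H$}, with colour $z_i$, say. Then $z_i=(u_1^{-1}C)\,y$ on the part. After this substitution the part is described by $m$ variables, with $y$ in place of $z_i$. They satisfy $H'=Cy$, where $H'$ is the result of the substitution in $H$. If $H'$ and $Cy$ were the same template, then $H$ would use only the colour $z_i$. Its set of words would then be a left factor of $L(s\cdot v)$ for the whole family, again contradicting Lemma~\ref{lem:names}(b). So Claim~\ref{clm:elim} eliminates a variable in this case too.
\end{proof}

\subsection{The algorithm}
The \emph{type} of an instance $(A,s)$ consists of $A$ and the effects $\eff(s,w_{A,q})$ for all exits $q$. If the machines are equivalent, the type is determined by the labelling.

To compute effects we keep a table for each pair $(A,q)$. If the table holds a pair $(u,u')$ such that $u$ is a prefix of $s$, then by~\eqref{eq:effect} this pair is $\eff(s,w_{A,q})$. Otherwise we compute the effect recursively from~\eqref{eq:shortest} and add it to the table. All recursive calls are made on instances. We reject if a letter cannot be read, or if a table gets more than $|\Gamma|^{k-1}$ entries.

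To \emph{check} an instance $(A,s)$ with a reading mode $A$, we verify the following conditions.
\begin{enumerate}
\item[(C1)] The name $s$ is nonempty and can read exactly the same letters as $A$.
\item[(C2)] $|s|=\min_q\bigl(|w_{A,q}|+|s\cdot w_{A,q}|\bigr)$.
\item[(C3)] Each move of $A$ is consistent, in the following sense. Let it read $a$, enter the state $p$ and replace the top symbol by $Y_1\cdots Y_r$. Put $s_{0,p}=s\cdot a$. Whenever $s_{j,q}$ is defined, $j<r$, and $q'$ is an exit of $A'=(q,Y_{j+1})$, put $s_{j+1,q'}=s_{j,q}\cdot w_{A',q'}$. All values given to the same $s_{j+1,q'}$ must agree, and each defined $s_{r,q}$ must equal $s\cdot w_{A,q}$.
\end{enumerate}
The instances $((q,Y_{j+1}),s_{j,q})$ that occur in (C3) are the \emph{children} of $(A,s)$. An instance with a popping mode passes its check and has no children. Note that (C2) depends only on the type, and that it holds for popping modes as well.

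\begin{algorithm}[H]
\caption{\algfont{CompareWithDPDA}}
\begin{algorithmic}[1]
\State reject unless $s_0\cdot w_{A_0,q}$ is the empty name for every exit $q$ of $A_0$\label{line:start}
\State put $(A_0,s_0)$ in a queue
\While{the queue is nonempty}
\State remove an instance $(A,s)$ and compute its type
\If{this type is new}
\State reject if $A$ now has more than $|\Gamma|^{k-1}$ types, or if the check of $(A,s)$ fails
\State add the children of $(A,s)$ to the queue
\EndIf
\EndWhile
\State accept
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:dpda correct}
\algfont{CompareWithDPDA} accepts if and only if the machines are equivalent.
\end{lemma}

\begin{proof}
Suppose that they are equivalent. Then each name computed by the algorithm has the same language as the corresponding configuration of the DPDA. This gives (C1) and (C2). Names with equal languages are equal, which gives (C3) and the test in line~\ref{line:start}. By Lemma~\ref{lem:count}, the limits on tables and types are not exceeded. So the algorithm accepts.

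Suppose now that it accepts. Identify languages with their characteristic series in $\mathbb Z\langle\!\langle\Sigma\rangle\!\rangle$. Let $\ord$ denote the length of a shortest word with nonzero coefficient, with $\ord0=\infty$. This function is additive on products. For each instance whose type was computed, define
\[
E(A,s)=L(s)-\sum_qL(A,q)\,L(s\cdot w_{A,q}),
\]
\[
e(A,s)=\ord E(A,s)-|s|,\qquad \mu(A,s)=|s|-\min_q|s\cdot w_{A,q}|.
\]
By line~\ref{line:start}, it suffices to prove that $E(A_0,s_0)=0$.

\begin{clm}\label{clm:type}
The values $e(A,s)$ and $\mu(A,s)$ depend only on the type of $(A,s)$.
\end{clm}

\begin{proof}
Let $(A,vt)$ and $(A,v\bar t\,)$ have the same type, where $v$ is the longest common prefix of the two names. The first word of each effect is a prefix of $v$. So by~\eqref{eq:effect}, the word $w_{A,q}$ leads the two names to $v_qt$ and $v_q\bar t$, with the same $v_q$. This settles $\mu$.

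Apply Lemma~\ref{lem:cut} with $\mathcal T=\{t,\bar t\}$ to $v$ and to each $v_q$. We obtain one series $E_0$ such that $E(A,vt)=E_0L(t)$ and $E(A,v\bar t\,)=E_0L(\bar t\,)$. Both values of $e$ are therefore $\ord E_0-|v|$.
\end{proof}

Assume that some checked instance has $E\ne0$. Among these, choose $(A,s)$ with the lexicographically least pair $(e,\mu)$. The mode $A$ is reading, since $E=0$ for popping modes.

For the move on $a$, in the notation of (C3), let $P_{j,q}$ be the set of words that pop $Y_1\cdots Y_j$ starting in state $p$ and ending in state $q$. It is nonempty exactly when $s_{j,q}$ is defined. For $j<r$, condition (C3) gives
\[
\sum_qP_{j,q}L(s_{j,q})-\sum_qP_{j+1,q}L(s_{j+1,q})=\sum_qP_{j,q}\,E\bigl((q,Y_{j+1}),s_{j,q}\bigr).
\]
We multiply on the left by $a$ and sum over $j$ and over all moves. By (C1) and the last part of (C3), the left-hand sides add up to $E(A,s)$. Hence there is a child $(A',s')$, with $s'=s_{j,q}$ for some move, such that
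\[
1+\ord P_{j,q}+\ord E(A',s')\le\ord E(A,s).
\]

Some word of length $1+\ord P_{j,q}$ leads $s$ to $s'$, namely the letter $a$ followed by a product of the fixed shortest words. Reading a letter shortens a name by at most one, so $|s|-|s'|\le1+\ord P_{j,q}$. The two inequalities give $e(A',s')\le e(A,s)$.

An instance with the type of $(A',s')$ was checked. By Claim~\ref{clm:type} and the choice of $(A,s)$, equality holds, and so $|s'|=|s|-1-\ord P_{j,q}<|s|$.

All children satisfy (C2), because their types do. So every $s_{i,q'}$ with $i<r$ is at least as long as some $s_{i+1,q''}$. Iterating this and using (C3), we find that every name $s'\cdot w_{A',q'}$ is at least as long as some name $s\cdot w_{A,q''}$. Together with $|s'|<|s|$, this gives $\mu(A',s')<\mu(A,s)$, contradicting the choice of $(A,s)$.
\end{proof}

\subsubsection*{Running time}
There are $2^kn^{\Oh(1)}$ modes, and each has at most $|\Gamma|^{k-1}$ types and at most $k|\Gamma|^{k-1}$ table entries. A call that is not answered from a table makes polynomially many further calls, for strictly shorter words, and then adds a new entry. So the algorithm performs $n^{\Oh(k)}$ operations on words over $\Gamma$. Each is a concatenation, a removal of a prefix, a computation of a length, or a comparison.

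We keep all these words in one SLP with factor extraction, to which each operation adds $\Oh(1)$ rules. By Fact~\ref{fact:slp}, each operation then takes time $n^{\Oh(k)}$. Together with Lemma~\ref{lem:dpda correct}, this proves Theorem~\ref{thm:dpda}.

\begin{thebibliography}{99}

\bibitem{BCFRprime} C.~Bastien, J.~Czyzowicz, W.~Fraczak, W.~Rytter. Prime normal form and equivalence of simple grammars. \emph{Theoret. Comput. Sci.} 363 (2006), 124--134.

\bibitem{BCFR} C.~Bastien, J.~Czyzowicz, W.~Fraczak, W.~Rytter. Equivalence of functions represented by simple context-free grammars with output. \emph{DLT 2006}, 71--82. Journal version: Equivalence of simple functions, \emph{Theoret. Comput. Sci.} 376 (2007).

\bibitem{Baumslag} G.~Baumslag. On generalised free products. \emph{Math. Z.} 78 (1962), 423--438.

\bibitem{BP} A.~Boiret, R.~Palenta. Deciding equivalence of linear tree-to-word transducers in polynomial time. \emph{DLT 2016}; arXiv:1606.03758.

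\bibitem{Caucal} D.~Caucal. A fast algorithm to decide on simple grammars equivalence. \emph{Optimal Algorithms}, LNCS 401 (1989), 66--85.

\bibitem{CL} W.~Czerwi\'nski, S.~Lasota. Fast equivalence-checking for normed context-free processes. \emph{FSTTCS 2010}.

\bibitem{Hagenah} C.~Hagenah. \emph{Gleichungen mit regul\"aren Randbedingungen \"uber freien Gruppen}. PhD thesis, Universit\"at Stuttgart, 2000.

\bibitem{HHY} M.~A.~Harrison, I.~M.~Havel, A.~Yehudai. On equivalence of grammars through transformation trees. \emph{Theoret. Comput. Sci.} 9 (1979), 173--205.

\bibitem{HJM} Y.~Hirshfeld, M.~Jerrum, F.~Moller. A polynomial algorithm for deciding bisimilarity of normed context-free processes. \emph{Theoret. Comput. Sci.} 158 (1996), 143--159.

\bibitem{HLS} D.~Holt, M.~Lohrey, S.~Schleimer. Compressed decision problems in hyperbolic groups. \emph{STACS 2019}; full version arXiv:1808.06886.

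\bibitem{Jez} A.~Je\.z. Faster fully compressed pattern matching by recompression. \emph{ACM Trans. Algorithms} 11(3) (2015).

\bibitem{KH} A.~J.~Korenjak, J.~E.~Hopcroft. Simple deterministic languages. \emph{7th Symposium on Switching and Automata Theory} (1966), 36--46.

\bibitem{LLS} R.~L\"obel, M.~Luttenberger, H.~Seidl. Equivalence of linear tree transducers with output in the free group. \emph{DLT 2020}; arXiv:2001.03480.

\bibitem{LS} R.~C.~Lyndon, P.~E.~Schupp. \emph{Combinatorial Group Theory}. Springer, 1977.

\bibitem{Plandowski} W.~Plandowski. Testing equivalence of morphisms on context-free languages. \emph{ESA 1994}, 460--470.

\bibitem{SenT} G.~S\'enizergues. $T(A)=T(B)$? \emph{ICALP 1999}.

\bibitem{Sen} G.~S\'enizergues. $L(A)=L(B)$? Decidability results from complete formal systems. \emph{Theoret. Comput. Sci.} 251 (2001), 1--166.

\bibitem{Serre} J.-P.~Serre. \emph{Trees}. Springer, 1980.

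\bibitem{Stirling} C.~Stirling. Deciding DPDA equivalence is primitive recursive. \emph{ICALP 2002}, 821--832.

\end{thebibliography}

\end{document}
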